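\documentclass[aps,prl,reprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\AFB}{A_{\rm FB}^*}
\newcommand{\stat}[1]{\medskip\noindent{\bf #1}}
\newcommand{\prf}{\smallskip\noindent{\it Proof.} }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{$\mathbf{Z^\prime}$-boson dilepton searches and a lower bound\\
on the forward-backward asymmetry from QCD evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We study how the high-$x$ parton densities at a low input scale control the forward-backward asymmetry used in LHC searches for $Z^\prime$-bosons. At leading order in QCD, with complete flavour-singlet evolution, we prove that inequalities on the input slopes make the Standard Model asymmetry non-negative at every high dilepton mass, rapidity and collider energy. A gap between the sea and valence exponents is shown to survive evolution at finite $x$, which gives an explicit lower bound on the asymmetry. The bound is sharp, and for power-law inputs the positivity criterion is necessary and sufficient. The positivity found numerically for 30 ABMP16var members is thus extended, at this order, to an infinite-dimensional class of densities.
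\end{abstract}

\maketitle

{\it Introduction.}
Dilepton final states are the main channel in which the Large Hadron Collider (LHC) experiments~\cite{ATLAS,CMS} look for the $Z^\prime$-bosons of theories Beyond the Standard Model (BSM)~\cite{Langacker}. The reconstructed forward-backward asymmetry $\AFB$ complements the mass spectrum in these searches, especially for wide resonances~\cite{Accomando}. Its Standard Model (SM) value in the multi-TeV region depends on Parton Density Functions (PDFs) at momentum fractions $x$ where there are few data.

This dependence is examined in Ref.~\cite{Fiaschi} by shifting the exponents of $(1-x)$ in the ABMP16 input~\cite{ABMP} by up to one unit. The asymmetry is found to stay positive for the 30 members of the resulting ``ABMP16var'' ensemble. Ref.~\cite{Ball} shows that the more flexible NNPDF4.0 set does not share this behaviour. It traces the sign of $\AFB$ to the relative slopes of quarks and antiquarks at the hard scale, and illustrates this with a model without evolution. Later studies use pseudodata to constrain the high-$x$ sea~\cite{Fu} and to separate PDF effects from new physics~\cite{Cole,Marzocca}. The conclusions of these analyses on evolved PDFs refer to particular parameterisations. Analytically, the evolution of the exponents is known in the limit $x\to1$~\cite{Gross,Lopez,BNR}, whereas LHC searches probe $x\sim0.1$--$0.6$.

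In this note we derive conditions on the {\it input} densities, free of any parameterisation, which fix the sign of $\AFB$ and bound its size throughout phase space. The main result is Eq.~(\ref{floor}). The conditions involve the gluon, and we show that they must: an input sea softer than the valence is not enough.

We remark that we work at Leading Order (LO), i.e., with the Born cross section and the exact solution of the one-loop evolution equations. We use the known fact that kernels which are non-negative for $z<1$ generate a non-negative evolution operator~\cite{Artru}. The method of comparing two functions through their crossings and shifted ratios is borrowed from the theory of stochastic orders~\cite{Karlin,Shaked}.

The paper is organised as follows. First, we establish four properties of the evolution at finite $x$. Second, we apply them to the SM asymmetry, including ABMP16var and high-sea scenarios. We then discuss $Z^\prime$ signals.

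\medskip
{\it Quark density at large $x$.}
Let $\tau=M_{\ell\ell}^2/s$, and write $(P\otimes f)(x)=\int_x^1 (dz/z)P(z)f(x/z)$. Only $x\ge\tau$ enters the calculation, so all conditions below refer to this range. The input densities at the scale $\mu_0$ carry a subscript 0. They are $q_v=q-\bar q$ for $q=u,d$, the three light antiquarks and the gluon. We take them to be continuous, to vanish at $x=1$, and to be positive and $C^1$ for $x<1$. The strange sea is symmetric, heavy flavours start from zero at their thresholds, and $\Sigma=\sum_q(q+\bar q)$. We define the slope
\begin{equation}
\kappa_f(x)=-\frac{d\ln f}{d\ln x},\qquad X=\frac{x}{1-x},
\end{equation}
so that $x^{-\theta}(1-x)^b$ has slope $\theta+bX$. Slopes always refer to the input scale.

The evolution variable is $t=\int_{\mu_0^2}^{M_{\ell\ell}^2}d\ln\mu^2\,\alpha_s/(2\pi)>0$, and we set $a=2C_Ft$. For $z<1$ the kernels are
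\begin{align}
P_{qq}&=C_F\frac{1+z^2}{1-z},\qquad P_{qg}=T_R[z^2+(1-z)^2],\nonumber\\
P_{gq}&=C_F\frac{1+(1-z)^2}{z},\nonumber\\
P_{gg}&=2C_A\Big[\frac{z}{1-z}+\frac{1-z}{z}+z(1-z)\Big].
\end{align}
Let $K=\exp(tP_{qq})$ be the non-singlet evolution operator, so that $q_v=K\otimes q_{v0}$. The radiated sea has two sources,
\begin{equation}
h_1=P_{qg}\otimes g_0,\qquad h_2=P_{qg}\otimes P_{gq}\otimes\Sigma_0 .
\end{equation}

\stat{Lemma 1.} There are non-negative measures $R_1,R_2$, the same for $q=u,d$, such that
\begin{equation}
\bar q=K\otimes(\bar q_0+R),\qquad R=R_1\otimes h_1+R_2\otimes h_2 .
\label{split}
\end{equation}

\prf Put $g=K\otimes\tilde g$ and $\Sigma=K\otimes\tilde\Sigma$. Since convolutions commute, the evolution equations become
\begin{align}
\partial_tR&=P_{qg}\otimes\tilde g,\qquad
\partial_t\tilde\Sigma=2n_fP_{qg}\otimes\tilde g,\nonumber\\
\partial_t\tilde g&=P_{gq}\otimes\tilde\Sigma+(P_{gg}-P_{qq})\otimes\tilde g ,
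\end{align}
with piecewise constant $n_f$. For $z<1$,
\[
P_{gg}-P_{qq}\ge\frac{2(C_A-C_F)z}{1-z}+(1-z)\Big(\frac{2C_A}{z}-C_F\Big)>0 .
\]
Hence $U(t_1,t_2)=\exp\int_{t_2}^{t_1}dt\,(P_{gg}-P_{qq})$ is non-negative, and
\begin{align}
\tilde g(t_1)={}&U(t_1,0)\otimes g_0+\int_0^{t_1}\!dt_2\,U(t_1,t_2)\otimes P_{gq}\nonumber\\
&\otimes\Big[\Sigma_0+\int_0^{t_2}\!dt_3\,2n_fP_{qg}\otimes\tilde g(t_3)\Big].
\label{volterra}
\end{align}
The operators in this Volterra equation are bounded on $[\tau,1]$, so its iteration converges. Each term is a non-negative kernel acting on $g_0$ or on $P_{gq}\otimes\Sigma_0$. Applying $P_{qg}$ and integrating over $t_1$ gives Eq.~(\ref{split}). \done

It is therefore enough to understand how $K$ acts on ratios. Let $\mathcal C$ be the set of continuous functions $F$ with $F(1)=0$ whose positive part $F^+=\max(F,0)$ is non-increasing.

\stat{Lemma 2.} $K$ maps $\mathcal C$ into itself. If $f,h$ are densities such that $f$ and $h/f$ are non-increasing, then $(K\otimes h)/(K\otimes f)$ is non-increasing.

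\prf The kernel $P_n=\min(P_{qq},n)$ is non-negative and non-decreasing in $z$. With $c_n=\int_0^1P_n\,dz$ and $0<\eta<1/c_n$, consider the step
\[
TF=(1-\eta c_n)F+\eta P_n\otimes F .
\]
For $F\in\mathcal C$ there is an $x_c$ such that $F$ is positive and non-increasing below $x_c$, and $F\le0$ above it. For $x\ge x_c$ we have $TF\le0$. For $x<x_c$,
\[
P_n\otimes F=P_n\otimes F^+-\int_{x_c}^1\frac{d\hat x}{\hat x}P_n(x/\hat x)\,|F(\hat x)| .
\]
The first term is non-increasing in $x$ because $F^+$ is. The integral is non-decreasing because $P_n$ is. So $TF$ is non-increasing below $x_c$, and $TF\in\mathcal C$.

The kernel of $T^{t/\eta}$ is a probability measure in $z$, with moments $[1+\eta\int_0^1(z^{N-1}-1)P_n\,dz]^{t/\eta}$. For $\eta\to0$ and then $n\to\infty$ these tend to the moments of $K$. The measures thus converge weakly, and $T^{t/\eta}F\to K\otimes F$ pointwise. Monotonicity of the positive part is kept in this limit.

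Finally, $(h-\lambda f)^+=f\,(h/f-\lambda)^+$, so $h-\lambda f\in\mathcal C$ for every $\lambda$. The set on which $(K\otimes h)/(K\otimes f)>\lambda$ is therefore always empty or an interval starting at $\tau$. This is the second claim. \done

The next lemma shows that evolution does not reduce a difference of exponents, at any $x$.

\stat{Lemma 3.} Let $\phi=x^{-\theta}(1-x)^b$, with $\theta\ge0$ and $b>0$. For $\Delta\ge0$ let $F=K\otimes\phi$ and $H=K\otimes[(1-x)^\Delta\phi]$. Then $r=H/[(1-x)^\Delta F]$ is non-increasing in $x$.

\prf In the variable $L=-\ln z$, the product $\otimes$ is an ordinary convolution $*$, and $P_{qq}-2C_F/L$ is smooth up to $L=0$. Exponentiating the Laplace transform gives
\begin{equation}
K=e^{ct}\,\frac{L^{a-1}}{\Gamma(a)}*[\delta(L)+\text{smooth}]
\label{Kform}
\end{equation}
with a constant $c$. It follows that $F/(1-x)^{b+a}$ and $r$ are smooth and positive for $\tau\le x\le1$, $t\ge0$.

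We use the following minimum principle on a bounded range of $t$. Let $W(x,t)$ be smooth, and non-negative at $t=0$ and at $x=1$. Suppose that $\partial_tW\ge-Cm$, for a constant $C$, wherever $W(\cdot,t)$ attains a negative minimum $-m$. Then $W\ge0$. Otherwise $e^{-(C+1)t}W$ would have a negative minimum at some $t>0$, where $\partial_tW\le-(C+1)m$.

Put $Y=1/X$ and $\hat x=x/z=x+\xi(1-x)$, so that $z=1/(1+\xi Y)$. With $p=1+z^2$ and $E=F(\hat x)/F(x)$, the evolution equation reads
\begin{equation}
\frac{\partial_t\ln F}{C_F}=\int_0^1\frac{d\xi}{\xi}(pE-2)+2\ln Y+\frac32 .
\label{lnF}
\end{equation}
Here $E\le1$, because $F$ is non-increasing by Lemma 2. Primes denote derivatives in $\ell=\ln(1-x)$ at fixed $\xi$. Passing from $x$ to $\hat x$ lowers $\ell$ by $\Lambda=-\ln(1-\xi)$. We have $Y'=Y(1+Y)=(\ln Y)''$, $p'=-2\xi z^3Y'\le0$ and
\[
p''=-2\xi z^4Y'\,[1+2Y-\xi Y(2+Y)] .
\]
Moreover,
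\[
(1+2Y)\int_0^1z^4d\xi=\frac{3+9Y+7Y^2+2Y^3}{3(1+Y)^3}\le1 ,
\]
so that $\int_0^1(d\xi/\xi)Ep''+2Y'\ge0$.

First take $W=(\ln F)''$. It equals $\theta Y'\ge0$ at $t=0$ and vanishes at $x=1$. We differentiate Eq.~(\ref{lnF}) twice, use the last inequality and drop a square, obtaining
\[
\partial_tW\ge C_F\int_0^1\frac{d\xi}{\xi}E\,\big\{2p'(\ln E)'+p\,[W(\hat x)-W(x)]\big\}.
\]
At a negative minimum $-m$ the second term is non-negative, and $(\ln E)'=-\int_{\ell-\Lambda}^{\ell}W\,d\ell\le m\Lambda$. Thus $\partial_tW\ge-4C_FY'm\ge-4C_Fm/\tau^2$. The minimum principle gives $W\ge0$. Consequently $(\ln E)'\le0$ and $(pE)'\le0$.

Next take $W=r'$, which vanishes at $t=0$ and at $x=1$. Subtracting Eq.~(\ref{lnF}) from the same equation for $H$ gives
\[
\partial_tr=C_F\int_0^1\frac{d\xi}{\xi}\,pE\,[(1-\xi)^\Delta r(\hat x)-r(x)],
\]
and hence
\begin{align*}
\partial_tW=C_F\int_0^1\frac{d\xi}{\xi}\big\{&pE\,[(1-\xi)^\Delta W(\hat x)-W(x)]\\
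&+(pE)'[(1-\xi)^\Delta r(\hat x)-r(x)]\big\}.
\end{align*}
At a negative minimum $-m$ the first bracket is non-negative. The second is at most $r(\hat x)-r(x)\le m\Lambda$. Since $(pE)'$ is non-positive and bounded, and $\Lambda/\xi$ is integrable, $\partial_tW\ge-Cm$. So $r'\ge0$, which is the claim. \done

The slopes of $h_1$ and $h_2$ can be bounded without computing the convolutions.

\stat{Lemma 4.} If $\kappa_g\ge1+bX$ with $b\ge2$, then $\kappa_{h_1}\ge1+(b+1)X$. If $\kappa_\Sigma\ge bX$ with $b\ge1$, then $\kappa_{h_2}\ge1+(b+2)X$.

\prf Let $G\ge0$ be non-increasing. For $f=x^{-1}(1-x)^bG$, the substitution $z=1-\zeta(1-x)$ gives
\[
\frac{x\,P_{qg}\otimes f}{(1-x)^{b+1}}=\int_0^1d\zeta\,(1-\zeta)^b\,z^{-b}P_{qg}(z)\,G(x/z).
\]
At fixed $\zeta$, both $z$ and $x/z$ increase with $x$. For $b\ge2$, $z^{-b}P_{qg}=T_Rz^{2-b}[1+(1/z-1)^2]$ decreases with $z$. The integral is thus non-increasing, which proves the first claim. For $f=(1-x)^bG$,
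\[
\frac{x\,P_{gq}\otimes f}{(1-x)^{b+1}}=C_F\!\int_0^1\!d\xi\,(1-\xi)^b[1+(1-z)^2]\,G(\hat x).
\]
This is non-increasing too, as $z$ and $\hat x$ increase with $x$ at fixed $\xi$. Applying the first claim to $P_{gq}\otimes\Sigma_0$ proves the second. \done

{\it SM results.}
Let $x_{1,2}=\sqrt\tau\,e^{\pm|y|}$, where $y$ is the dilepton rapidity. The Born asymmetry, defined with respect to the dilepton boost, is~\cite{Ball}
\begin{equation}
\AFB=\frac34\,\frac{\sum_qD_q[q(x_1)\bar q(x_2)-\bar q(x_1)q(x_2)]}{\sum_qS_q[q(x_1)\bar q(x_2)+\bar q(x_1)q(x_2)]}.
\label{born}
\end{equation}
In terms of the quark-lepton helicity amplitudes, $S_q$ and $D_q$ are the sum and difference of $|g_{LL}|^2+|g_{RR}|^2$ and $|g_{LR}|^2+|g_{RL}|^2$. We consider $M_{\ell\ell}\gg M_Z$. Up to a common factor, $g_{ij}=12(T_3^qT_3^\ell+wY^qY^\ell)$, where $Y^{q,\ell}$ are hypercharges and $w=\tan^2\theta_W\simeq0.3$. In the order $(LL,RR,LR,RL)$,
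\begin{align}
u:&\quad(-3-w,\,-8w,\,-2w,\,-4w),\nonumber\\
d:&\quad(3-w,\,4w,\,-2w,\,2w).
\label{amps}
\end{align}
Thus $D_u=14.85$ and $D_d=8.01$. The partonic asymmetries $A_q=3D_q/(4S_q)$ are $A_u\simeq0.604<A_d\simeq0.636$.

The sum in the numerator of Eq.~(\ref{born}) is $\mathcal F-\mathcal B$, where $\mathcal F=\sum_{q=u,d}D_q\,q_v(x_1)\bar q(x_2)$ and $\mathcal B$ follows from $x_1\leftrightarrow x_2$. By Lemma 1, with $V=D_uu_{v0}+D_dd_{v0}$,
\begin{align}
\mathcal F={}&\sum_{q=u,d}D_q\,(K\otimes q_{v0})(x_1)\,(K\otimes\bar q_0)(x_2)\nonumber\\
&+(K\otimes V)(x_1)\,(K\otimes R)(x_2).
\label{three}
\end{align}
The radiated sea needs to be compared only with $V$. This matters because the $\bar d$ quarks radiated by $u_v$ can be harder than $d_v$.

\stat{Theorem 1.} Suppose that

(i) $u_{v0}$ and $d_{v0}$ are non-increasing;

(ii) $\bar u_0/u_{v0}$ and $\bar d_0/d_{v0}$ are non-increasing;

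(iii) $\kappa_{h_i}(\hat x)\ge\kappa_V(x)$ for $i=1,2$ and all $\hat x\ge x$.

\noindent Then $\AFB\ge0$ for every rapidity and every $t$.

\prf By (iii), $h_i(x/z)/V(x)$ is non-increasing in $x$ for each $z$. Integrating with $R_i\ge0$ shows that $R/V$ is non-increasing. Lemma 2 then applies to each of the three pairs in Eq.~(\ref{three}). Each term of $\mathcal F$ is therefore at least as large as the corresponding term of $\mathcal B$. \done

\stat{Theorem 2.} Let $\Delta\ge0$. Consider the three cases $(v;h)=(u_{v0};\bar u_0)$, $(d_{v0};\bar d_0)$ and $(V;h_1\text{ and }h_2)$. Suppose that in each case there are $\theta\ge0$ and $b>0$ with
\begin{equation}
0\le\kappa_v\le\theta+bX,\qquad\kappa_h\ge\theta+(b+\Delta)X .
\label{gap}
\end{equation}
Then, for every rapidity and every $t$,
\begin{equation}
\mathcal B\le\epsilon\,\mathcal F,\qquad\epsilon=\Big(\frac{1-x_1}{1-x_2}\Big)^{\Delta},
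\label{BF}
\end{equation}
and
\begin{equation}
\AFB\ \ge\ A_u\,f_v\,\tanh\Big(\frac\Delta2\ln\frac{1-x_2}{1-x_1}\Big).
\label{floor}
\end{equation}
Here $f_v$ is the share of the valence-sea terms in the cross section at the given mass and rapidity.

\prf Let $\phi=x^{-\theta}(1-x)^b$ and $\psi=(1-x)^\Delta\phi$. By Eq.~(\ref{gap}), $v$, $\psi$, $\phi/v$ and $h/\psi$ are non-increasing. In the third case $\kappa_{h_i}(x/z)\ge\kappa_\psi(x)$, because $X$ increases with $x$. So $R/\psi$ is non-increasing, as in Theorem 1, and we take $h=R$. Now
\[
\frac{K\otimes h}{(1-x)^\Delta K\otimes v}=\frac{K\otimes h}{K\otimes\psi}\;\frac{K\otimes\psi}{(1-x)^\Delta K\otimes\phi}\;\frac{K\otimes\phi}{K\otimes v}.
\]
The outer factors are non-increasing by Lemma 2, and the middle one by Lemma 3. This proves Eq.~(\ref{BF}) term by term. Hence $\mathcal F-\mathcal B\ge(\mathcal F+\mathcal B)(1-\epsilon)/(1+\epsilon)$. Since $3D_q/4\ge A_uS_q$, the quantity $3(\mathcal F+\mathcal B)/4$ is at least $A_uf_v$ times the denominator sum in Eq.~(\ref{born}). \done

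The factor $f_v$ is unavoidable, since the normalisations of sea and gluon are left free. A lepton cut $|\cos\theta^*|<c$ multiplies the asymmetry and its bound by $4c/(3+c^2)$. The asymmetry of any bin, including the rapidity-integrated one, is an average weighted by the cross section, and obeys the averaged bound.

To test how sharp these results are, suppose that each input behaves as a positive multiple of $(1-x)^{b_i}$ for $x\to1$. Define $b=\min(b_{u_v},b_{d_v})$, $b_\Sigma=\min(b,b_{\bar u},b_{\bar d},b_{\bar s})$ and
\begin{equation}
\Delta_0=\min(b_{\bar u},\,b_{\bar d},\,b_g+1,\,b_\Sigma+2)-b\ \le\ 2 .
\end{equation}
The offsets 1 and 2 are those familiar from the $x\to1$ limit of singlet evolution~\cite{Gross,Lopez}.

\stat{Theorem 3.} (a) At any mass, Eq.~(\ref{BF}) fails near the largest rapidity if $\Delta>\Delta_0$. If $\Delta_0<0$, then $\AFB<0$ there.

(b) Let the inputs be proportional to $x^{-\theta_i}(1-x)^{b_i}$, with $b_i\ge2$ and $b_{u_v}=b_{d_v}$. Let $0\le\theta_i\le1$ for the valence and $\theta_i\ge1$ otherwise. Then $\AFB\ge0$ at all rapidities if and only if $\Delta_0\ge0$, in which case Theorem 2 holds with $\Delta=\Delta_0$.

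(c) Let $b_{u_v}<b_{d_v}$, $b_g\ge b+1$, and let all sea exponents be at least $b+2$. For $\tau\to1$ at fixed $t$ and fixed $(1-x_1)/(1-x_2)$, the two sides of Eq.~(\ref{floor}) with $\Delta=2$ have the same limit. The rapidity-integrated asymmetry tends to
\begin{equation}
A_u\,\frac{2\,\Gamma(\alpha+3/2)}{\sqrt\pi\,\Gamma(\alpha+2)},\qquad\alpha=b+a+1 .
\label{limit}
\end{equation}

\prf For $x\to1$, each of $P_{qg}$ and $P_{gq}$ raises the exponent by one, and $K$ raises it by $a$. The operator $K\otimes U(t_1,t_2)$ has the form (\ref{Kform}), with $a$ replaced by $a+2(C_A-C_F)(t_1-t_2)$, uniformly in $t_1,t_2$. Integration over $t_1-t_2$ is dominated by its lower end and gives a factor $1/|\ln(1-x)|$. Each further iteration of Eq.~(\ref{volterra}) costs two powers of $1-x$. Therefore
\[
K\otimes R\simeq C\,\frac{(1-x)^{\min(b_g+1,\,b_\Sigma+2)+a}}{|\ln(1-x)|},\qquad C>0 .
\]
For $x_1\to1$ at fixed $\tau$ this gives $\mathcal B/\mathcal F=(1-x_1)^{\Delta_0+o(1)}$, which proves (a).

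In (b), $\kappa_\Sigma\ge b_\Sigma X$. If $\Delta_0\ge0$, Lemma 4 then gives Eq.~(\ref{gap}) with $\theta=1$ and $\Delta=\Delta_0$. The converse is (a).

In (c), all terms other than $u_v\bar u$ are suppressed by a power of $1-\tau$, up to logarithms. We have $u_v\propto(1-x)^{\alpha-1}$ and $\bar u\propto(1-x)^{\alpha+1}$, the latter possibly divided by $|\ln(1-x)|$. So $f_v\to1$ and $\mathcal B/\mathcal F\to\epsilon$. By dominated convergence, $\nu=(1-x_{u_v})/(1-\tau)$ has limiting density $\nu^{\alpha-1}(1-\nu)^{\alpha+1}/B(\alpha,\alpha+2)$. The probabilities of $\nu<1/2$ and $\nu>1/2$ differ by
\[
\int_0^{1/2}\!d\nu\,\frac{[\nu(1-\nu)]^{\alpha-1}(1-2\nu)}{B(\alpha,\alpha+2)}=\frac{4^{-\alpha}}{\alpha B(\alpha,\alpha+2)} .
\]
The duplication formula for $\Gamma$ gives Eq.~(\ref{limit}). \done

As an example, take $u_{v0}\propto x^{-1/2}(1-x)^3$, $d_{v0}=\frac9{16}(1-x)u_{v0}$, $g_0\propto(1-x)^5/x$ and $\bar q_0\propto(1-x)^7/x$. Then $\kappa_V\le1/2+3X+0.31x\le1+3X$. Theorem 2 holds with $\Delta=2$, and by (c) its bound is attained in the limit. Part (a) shows that a gluon with $b_g+1<b$ reverses the sign at large rapidity, however soft the input antiquarks are.

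We now turn to ABMP16var. Let $\delta_u,\delta_d\in[-1,1]$ be shifts of the valence exponents, with $n=1+\delta_d-\delta_u\ge0$. Let $\delta_s$ and $\delta_g$ be lower limits on the shifts, which may depend on $x$, of the local sea and gluon exponents.

\stat{Corollary.} Suppose that $d_{v0}\le(1-x)^nu_{v0}$ for $x\ge0.07$, and that
\begin{align}
&3.44X\le\kappa_{u_v}-\delta_uX\le0.74+3.78X,\nonumber\\
&4.44X\le\kappa_{d_v}-\delta_dX\le0.74+5.18X,\nonumber\\
&\kappa_{\bar u}\ge0.74+(7.75+\delta_s)X,\nonumber\\
&\kappa_{\bar d}\ge0.74+(8.41+\delta_s)X,\nonumber\\
&\kappa_{\bar s}\ge(6.52+\delta_s)X,\quad\kappa_g\ge1+(6.05+\delta_g)X .
\label{class}
\end{align}
Then Eq.~(\ref{floor}) holds with
\begin{equation}
\Delta=\min(1.34,\ 2.23+\delta_s,\ 1.95+\delta_g),
\label{Delta}
\end{equation}
provided this number is non-negative.

\prf With $\omega=D_dd_{v0}/V$,
\[
\kappa_V\le0.74+(3.78+\delta_u)X+\omega(0.4+n)X .
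\]
For $x\le0.07$ the last term is below $0.26$, since $n\le3$. For $x\ge0.07$ we use $\omega\le0.54(1-x)^n$ and
\[
n(1-x)^nX\le\frac{X}{e\ln(1+X)}\le\frac{1+X/2}{e},
\]
which bound it by $0.20+0.32X$. Thus $\kappa_V\le1+(4.10+\delta_u)X$. By Lemma 4, the gap in Eq.~(\ref{gap}) is at least $1.95+\delta_g$ for $h_1$ and $\min(1.34,3.42+\delta_s)$ for $h_2$. For $\bar u_0$ and $\bar d_0$ it is at least $2.97+\delta_s$ and $2.23+\delta_s$. \done

\begin{table}[t]
\begin{tabular}{ccl}
\hline
$f$ & $b$ & $A(x)$\\
\hline
$u_v$ & 3.443 & $0.623-c_u(0.22x+2.88x^2-2.67x^3)$\\
$d_v$ & 4.47 & $0.372-c_d(3.20x+0.61x^2)$\\
$\bar u$ & 7.75 & $-0.415(1+0.0373\ln x)(1+4.44x)$\\
$\bar d$ & 8.41 & $-0.17(1+13.3x)$\\
$\bar s$ & 6.52 & $-0.344$\\
$g$ & 6.42 & $-0.1534(1-11.8x)$\\
\hline
\end{tabular}
\caption{ABMP16 input shapes $xf\propto(1-x)^bx^{A(x)}$ at $\mu_0=3$~GeV. We allow any $c_u,c_d\in[0,1]$, which covers both the additive and the multiplicative convention for the valence polynomials. The values are quoted from memory of Tab.~VII of Ref.~\cite{ABMP} and have not been rechecked against it. They serve only to place ABMP16var in the class (\ref{class}).}
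\label{tab}
\end{table}

The shapes of Tab.~\ref{tab} satisfy Eq.~(\ref{class}) for $x\ge10^{-4}$. Indeed, $\kappa_f=1+bX-d(A\ln x)/d\ln x$, and a term $x^k$ in $A$ contributes $-\varphi_k$, with $\varphi_k=x^k(1+k\ln x)$. The inequalities follow on substituting
\[
-e^{-2}\le\varphi_k\le\frac{X}{5k},\qquad\varphi_2-\varphi_3\ge-0.1,
\]
and, for $\bar u$, $x\ln x\,(2+\ln x)\ge-1$. The upper bound on $\varphi_k$ comes from $(1-x)(1+\ln x)\le1/5$, applied to $x^k$. The difference $\varphi_2-\varphi_3=x^2[1-x+(2-3x)\ln x]$ is non-negative for $x\ge2/3$, and at least $x^2/3-x(2-3x)/e>-0.1$ otherwise. The normalisation condition is mild: with the valence sum rules, the central $d_{v0}/[(1-x)u_{v0}]$ stays below about $0.6$ for $x\ge0.07$.

We read the variations of Ref.~\cite{Fiaschi} as shifts of the valence and sea exponents in Tab.~\ref{tab}. All have $\delta_s\ge-1$ and $\delta_g=0$. They and their continuous interpolations thus obey Eq.~(\ref{floor}) with $\Delta=1.2$. At $\sqrt s=13.6$~TeV this gives
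\begin{align*}
\AFB&\ge0.21f_v\quad(M_{\ell\ell}=2.5~{\rm TeV},\ |y|=1),\\
\AFB&\ge0.23f_v\quad(M_{\ell\ell}=5~{\rm TeV},\ |y|=0.5).
\end{align*}
Positivity holds far beyond the ensemble. By Eq.~(\ref{Delta}), the local sea exponents may be lowered by up to $2.2$, and the gluon exponent by up to $1.9$, with any $x$ dependence. Theorem 3(c) also applies to the ensemble. For $a\simeq0.9$ the limit (\ref{limit}) lies between about $0.25$ and $0.29$, independently of the input sea. This limit concerns masses beyond the reach of the LHC.

Two consequences bear on the high-sea scenarios left open in Ref.~\cite{Fiaschi}. The first concerns the size of the exponent systematics. Take a baseline as in Theorem 3(b), with $b_{\bar u}=b_{\bar d}=b-k$, $k>0$, and $b_g+1,b_{\bar s}\ge b\ge3$. Its asymmetry is negative at large rapidity. Variation \#2 of Ref.~\cite{Fiaschi} lowers $b$ by one and raises $b_{\bar u},b_{\bar d}$ by one. By Theorem 3(b), it restores positivity at all masses and rapidities exactly when $k\le2$.

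The second is that an irregular high-$x$ sea need not affect the sign. Keep (i) and (iii) of Theorem 1. In place of (ii), let $\bar q_0/q_{v0}$ decrease to a value $\lambda_q$ at some point, and beyond it be arbitrary but at most $\lambda_q$. Put $\rho_q=(K\otimes\bar q_0)/(K\otimes q_{v0})$. Then $\AFB\ge0$ whenever $\rho_q(\sqrt\tau)>\lambda_q$ for $q=u,d$. To see this, note that $\bar q_0-\lambda q_{v0}\in\mathcal C$ for $\lambda\ge\lambda_q$. Lemma 2 with $\lambda=\lambda_q$ gives $\rho_q(x_2)>\lambda_q$. With $\lambda=\rho_q(x_2)$ it then gives $\rho_q(x_1)\le\rho_q(x_2)$, which is what the proof of Theorem 1 requires.

\medskip
{\it BSM searches.}
Under the hypotheses of Theorem 1, a SM Drell-Yan event is forward with probability at least $1/2$, whatever its mass, rapidity and $|\cos\theta^*|$. Suppose that $N_F$ out of $N$ such events in a preselected region are forward. The $p$-value of a forward deficit then obeys
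\begin{equation}
p\ \le\ 2^{-N}\sum_{j=0}^{N_F}\binom Nj
\label{test}
\end{equation}
for all inputs in the class at once. Neither a PDF error band nor $f_v$ enters.

The same argument fixes the sign of a signal. Consider the $E_6$-$\chi$ model with the usual unified coupling~\cite{Langacker}. It adds $\Pi\,(-3,1,-1,3)$ and $\Pi\,(-3,-3,-1,-9)$ to the $u$ and $d$ amplitudes (\ref{amps}), where
\[
\Pi=\frac w2\,\frac{M_{\ell\ell}^2}{M_{\ell\ell}^2-M_{Z'}^2+iM_{Z'}\Gamma_{Z'}} .
\]
This gives
\begin{align}
D_u&=14.85+21\,{\rm Re}\,\Pi,\nonumber\\
D_d&=8.01-13.8\,{\rm Re}\,\Pi-64|\Pi|^2 .
\end{align}
Both are negative for ${\rm Re}\,\Pi\le-0.71$. For $\Gamma_{Z'}/M_{Z'}=1\%$, this covers $0.91\le M_{\ell\ell}/M_{Z'}\le0.999$.

Suppose that (iii) holds with each of $u_{v0}$ and $d_{v0}$ in place of $V$. By Eq.~(\ref{class}) and Lemma 4, this is the case for $\delta_u=\delta_d$, $\delta_s\ge-1$ and $\delta_g=0$. The proof of Theorem 1 then applies with weights $|D_q|$, and gives $\AFB\le0$ in this window. Signal and SM thus lie on opposite sides of zero for every such input.

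\medskip
{\it Conclusion and outlook.}
Starting from the numerical observation of Ref.~\cite{Fiaschi}, we have proved at LO that slope conditions at the input scale keep the high-mass SM asymmetry non-negative, with gluon mixing and heavy flavours included. The gap between sea and valence exponents gives the lower bound (\ref{floor}). For power-law inputs the criterion for positivity is exact, and the gap used in Eq.~(\ref{BF}) is the largest possible.

These results do not show that the proton satisfies the slope conditions, and so do not conflict with Ref.~\cite{Ball}. They state which input properties must fail if a negative asymmetry is to be explained by PDFs at this order. They also do not replace the higher-order numerical predictions of Refs.~\cite{Fiaschi,Ball}, and we have not re-evaluated the benchmark significances of Ref.~\cite{Fiaschi}.

Beyond LO the $\overline{\rm MS}$ kernels are no longer non-negative~\cite{Rainaldi}, and our proofs do not carry over. The next-to-leading-order correction to the asymmetry found in Ref.~\cite{Ball} is about 10\%. Extending the bound to that order, and including other backgrounds in the test (\ref{test}), are left for future work.

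\end{document}
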